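\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi }
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}

\title{Predictable diffusion in sparse social networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does the long-run outcome of diffusion depend on the details of a large sparse network? We prove that, under any order-preserving revision rule, reversible and possibly noisy, the strategy shares on a random network of $N$ players with bounded mean degree stay until time $N^c$ between two curves computed on the limiting tree with slightly perturbed seeds. We require only that some players, or some small groups, can hold to an extreme strategy. For best responses in supermodular potential games with fixed tie-breaking, the approximation lasts forever: outside a null set of seed fractions, the shares in the Nash equilibrium that is reached converge to a deterministic limit. The results apply to competing activities in bilingual games, and they show that majority dynamics on $G(N,z/N)$ is local for all but countably many initial densities.
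{\flushleft JEL \emph{classification:} C72, C73, D85}
\end{abstract}

\section{Introduction}

People who adopt a product or a convention because their friends have done so may drop it when their friends move on. Reversals of this kind are unavoidable when several activities compete. \citet{koo} study such a competition on sparse random networks, using coordination games with a bilingual option and utility-based games. They calculate the Nash equilibrium from approximate master equations \citep{gleeson}, which treat the network as a tree. Their simulations often agree with the calculation. With equally attractive substitutes, however, different runs end with different winners, and they attribute this to details of the network that no average can capture. Their work raises a basic question: when does the limiting tree determine the long-run outcome on a large finite network?

For irreversible adoption the answer is well understood \citep{watts,janson,amini,lelarge}. Each edge then transmits influence at most once, so the network can be revealed as the cascade advances. With reversible choices, influence crosses the same edge again and again in both directions, and this method is lost. The general results are limit theorems on a \emph{bounded} time interval \citep{lrw,gr}, and differential or difference equations for directed random networks, where influence does not locally feed back \citep{rossi,ravazzi}. Results on the long run require more special structure. Examples are games with a unique equilibrium and decaying correlations \citep{nt}, Ising and Potts dynamics with a biased start and large degree \citep{lisly}, and majority dynamics with degree at least $N^{\eps}$ \citep{goelsah}.

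A bounded horizon cannot settle the question. A saddle point needs a time of order $\log N$ to amplify fluctuations of size $N^{-1/2}$, and on that time scale the players who can influence a given player fill the network. \citet{bcott} meet the same obstacle for majority dynamics on $G(N,z/N)$. They show that almost all players have settled, at least temporarily, after a bounded time. Whether the eventual opinions are determined locally is left open, since the few unsettled players might start an avalanche.

This paper removes the bounded horizon for order-preserving dynamics. The main results are as follows. First, for any finite lattice of strategies and any order-preserving revision rule, the shares on the finite network are bracketed until time $N^c$ by the shares on the tree with slightly more and slightly less favorable seeds (Theorem~\ref{thm:long}). Random tie-breaking and payoff shocks are allowed, and we assume neither a potential nor a unique equilibrium. We do assume that committed players or small cohesive groups occur with positive density. In bilingual games on \ER networks such groups are present automatically.

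Second, for best responses in supermodular potential games with fixed tie-breaking, the limits $N\to\infty$ and $t\to\infty$ commute for almost all seed fractions (Theorem~\ref{thm:nash}). The equilibrium shares are then asymptotically deterministic, and almost every player's final strategy is decided by a bounded neighborhood. Thus the details of a large network can affect the shares only where the outcome on the tree is discontinuous in the seeds. To our knowledge this is the first law of large numbers for the terminal state in a general class of reversible games on undirected networks of bounded mean degree.

Third, the same locality holds for majority dynamics on $G(N,z/N)$, for every $z$ and all but countably many initial densities (Theorem~\ref{thm:maj}). The first two theorems also hold on every regular network whose girth grows faster than $\log\log N$, and Theorem~\ref{thm:nash} can fail at that order (Proposition~\ref{prop:sharp}).

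We do not decide whether equal seeds of two equally attractive substitutes are a point of discontinuity. For that case we obtain a bound on the size of symmetry breaking in terms of the tree (Corollary~\ref{cor:sym}).

The proof describes a subtree by its response to every possible history of its parent, as in the dynamic cavity method \citep{km}. We bound each response by a function of a neighborhood, and make the bound so reliable that it holds on all edges at once. The use of such local certificates, obtained by giving up a little in the parameters, goes back to \citet{riordan} on the $k$-core; see also \citet{cfkr} for contagion on graphs of girth $\log\log N$. A version of the Moore--Shannon inequality \citep[Theorem~2.38]{grimmett} supplies the reliability. Two further ideas deal with reversibility. Although there are exponentially many histories, any event that matters can be verified on few of them, and this gives the horizon $N^c$. For almost all seeds a single player changes only finitely many final strategies, and this gives the infinite horizon.

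\section{Diffusion through order-preserving revisions}

\subsection{Network structure}

The network $G$ has $N$ players and is one of the following.
\begin{enumerate}
\item[(N1)] The \ER network $G(N,z/N)$, with $z>0$ fixed. Here $q$ is the Poisson law with mean $z$.
\item[(N2)] A uniformly random simple graph with prescribed degrees. The law $q$ has finite support and mean $z>0$. There are $q_kN+O(N^{2/3})$ players of degree $k$, and none if $q_k=0$.
\item[(N3)] Any $z$-regular graph, with $z\geq1$ fixed, whose girth $g_N$ satisfies $g_N/\log\log N\to\infty$. Here $q_z=1$.
\end{enumerate}
Let $\tilde q_k=(k+1)q_{k+1}/z$ be the excess degree distribution, and let $\tilde z$ be its mean. A \emph{branch} is a Galton--Watson tree with offspring law $\tilde q$. The limiting tree $\TT$ consists of a root $o$ joined to $k\sim q$ independent branches.

Fix a small constant $c_0\in(0,1)$ depending only on $q$. Put $L=\lfloor c_0\log N\rfloor$ in cases (N1) and (N2). In case (N3), let $L$ be the smaller of this number and $\lfloor (g_N-1)/4\rfloor$. In all cases $L/\log\log N\to\infty$. We write \emph{whp} for ``with probability tending to one as $N\to\infty$.''

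\subsection{Revision of strategies}

The strategy set $S$ is a finite lattice with least element $\bot$ and greatest element $\top$. An \emph{up-set} in an ordered set is a subset that contains everything above each of its members.

Each player $v$ has data $\omega_v$ consisting of three independent parts: an initial strategy with law $\rho_0$, a set of revision times, and a sequence of shocks with an arbitrary law. The data are i.i.d.\ across players and independent of $G$. With probability $\kappa\geq0$ a player is \emph{committed} and has no revision times. Otherwise her revision times form a Poisson process of rate one (\emph{asynchronous} revision), or are the positive integers (\emph{simultaneous} revision). At a revision time she moves from $s$ to $\varphi_\xi(s;s_1,\dots,s_k)$. Here $\xi$ is her next shock, and $s_1,\dots,s_k$ are her neighbors' strategies just before that time. Isolated players keep their strategies.

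\begin{assumption}\label{as:mono}
Each $\varphi_\xi$ is symmetric in $s_1,\dots,s_k$ and order-preserving in all its arguments.
\end{assumption}

\begin{assumption}\label{as:anchor}
We have $\rho_0^\bot,\rho_0^\top>0$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\kappa>0$.
\item[(b)] There is $j\geq1$ with $q_1,q_{j+1}>0$ such that, for $s\in\{\bot,\top\}$, a player using $s$ always keeps it if her only neighbor uses $s$, or if at least $j$ of her $j+1$ neighbors use $s$.
\end{enumerate}
\end{assumption}

In case (b), a player with $j$ neighbors of degree one and one other neighbor forms, with those $j$ neighbors, a cohesive group in the sense of \citet{morris}. We call this group an \emph{anchor}. In case (a) an anchor is a single committed player, and we put $j=0$. If all members of an anchor start at $\bot$, or all start at $\top$, they stay there forever.

The next assumption is needed only for the infinite horizon.

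\begin{assumption}\label{as:pot}
Revision is asynchronous and always selects a best response for payoffs of the form $h_k(s)+\sum_{i=1}^k w(s,s_i)$, where $w$ is symmetric and $|h_k|\leq C(1+k)$. For each player, the moves that leave her payoff unchanged either all go up or all go down in $S$.
\end{assumption}

Let $x_v(t)$ be the strategy of $v$ at time $t$. Write $\Phi_v$ for the order-preserving map that takes trajectories of the neighbors of $v$ to her own resulting trajectory, so that $x_v=\Phi_v(x_u:u\sim v)$. On $\TT$, with asynchronous revision, influence can travel distance $\ell$ before time $T$ only along a path with ordered revision times. The expected number of such paths from $o$ is at most $z\tilde z^{\ell-1}T^\ell/\ell!$. Hence $x_o$ on $[0,T]$ is almost surely determined by finitely many revisions. This is clear for simultaneous revision too. Induction over those revisions gives a comparison principle, valid on $G$, on $\TT$ and on branches:
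\begin{equation}\label{eq:compare}
Z_v\geq\Phi_v(Z_u:u\sim v)\ \text{ for all }v\qquad\Longrightarrow\qquad Z_v\geq x_v\ \text{ for all }v.
\end{equation}

\subsection{Games with two activities}\label{sec:games}

In the games of \citet{koo}, a strategy is a pair $(x^A,x^B)\in\{0,1\}^2$. In their notation $01$ means $A$ only, $10$ means $B$ only, and $11$ is the bilingual option. The coordination game has
\[
w(x,y)=ax^Ay^A+bx^By^B+\delta x^Ax^By^Ay^B,\qquad h_k(x)=-ck(x^A+x^B),
\]
where $a,b,a+\delta,b+\delta>c>0$. (In this subsection $c$ is their cost parameter.)

For complements, $\delta\geq0$, order $S$ by inclusion, so that $\bot=00$ and $\top=11$. For substitutes, $\delta\leq0$, reverse the order of $x^B$, so that $\bot=10$ and $\top=01$. In both cases the payoff is supermodular. Indeed, the cross differences in $(x^A,y^A)$ and in $(x^B,y^B)$ are at least $\min\{a,b,a+\delta,b+\delta\}>0$, and those between an $A$ variable and a $B$ variable are zero or have the sign of $\delta$.

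The greatest and the least best response are therefore order-preserving \citep{topkis}. If each player always uses one of these two rules, Assumptions~\ref{as:mono} and~\ref{as:pot} hold. For generic payoffs there are no ties and this is no restriction.

Logit choice also satisfies Assumption~\ref{as:mono}. Draw the first coordinate from its marginal law and the second from its conditional law, by comparing two uniform shocks with the respective probabilities. The first probability increases with the neighbors' strategies by the inequality of \citet{holley}. The second increases with those strategies and with the first coordinate by supermodularity. Letting the noise vanish shows that best response with \emph{uniform tie-breaking}, as used by \citet{koo}, satisfies Assumption~\ref{as:mono} as well.

The strategies $\bot$ and $\top$ are strict equilibria of the bilateral game. So on \ER networks every best-response rule satisfies the condition in Assumption~\ref{as:anchor}(b) for large $j$, and no committed players are needed.

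The utility-based game has
\[
w(x,y)=\gamma(x^Ay^A+x^By^B),\qquad h_k(x)=(\alpha^A-\tfrac12)x^A+(\alpha^B-\tfrac12)x^B+\tfrac\beta2x^Ax^B,
\]
with $\gamma>0$. It is supermodular in the first order if $\beta\geq0$ and in the second if $\beta\leq0$. Comparing the four payoffs shows that condition (b) holds on \ER networks when $\frac12-\gamma<\alpha^\ell\leq\frac12$ and $\beta<1-2\gamma-2\alpha^\ell$ for $\ell=A,B$. For their values $\alpha^\ell=0.4$ and $\gamma=0.2$, this means $\beta<-0.2$.

\section{Long-run dynamics and symmetry breaking}

For $B\subseteq S$, let $\rho_N^B(t)$ be the fraction of players in $G$ whose strategy at time $t$ lies in $B$. The \emph{shift} of the seeds by $p$ is the law obtained from $\rho_0$ by moving mass $p$ from $\bot$ to $\top$, where $-\rho_0^\top<p<\rho_0^\bot$. Let $\rho^B(t;p)$ be the probability that $x_o(t)\in B$ on $\TT$ when the seeds are shifted by $p$. For an up-set $B$ this is nondecreasing in $p$. The shares of the up-sets determine the shares of all strategies.

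\begin{theorem}\label{thm:long}
Suppose that Assumptions~\ref{as:mono} and~\ref{as:anchor} hold, and let $0<p<\min\{\rho_0^\bot,\rho_0^\top\}$. There is $c>0$ such that, for every $\eta>0$, whp
\[
\rho^B(t;-p)-\eta\ \leq\ \rho_N^B(t)\ \leq\ \rho^B(t;p)+\eta
\qquad\text{for all $t\leq e^{cL}$ and all up-sets $B$.}
\]
On the random networks (N1) and (N2), the horizon $e^{cL}$ is at least a positive power of $N$.
\end{theorem}

Under Assumption~\ref{as:pot}, every player on $\TT$ eventually stops changing (Lemma~\ref{lem:influence}). Put
\[
\theta^B(p)=\lim_{t\to\infty}\rho^B(t;p),\qquad \theta_\pm^B=\lim_{p\downarrow0}\theta^B(\pm p).
\]
We call $\rho_0$ \emph{regular} if $\theta_-^B=\theta_+^B$ for all up-sets $B$. On a finite network the process reaches a Nash equilibrium of the uncommitted players in finite time, and $\rho_N^B(\infty)$ denotes its shares.

\begin{theorem}\label{thm:nash}
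Suppose that Assumptions~\ref{as:mono}--\ref{as:pot} hold.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is $T$ such that whp $\theta_-^B-\eta\leq\rho_N^B(t)\leq\theta_+^B+\eta$ for all $t\in[T,\infty]$ and all up-sets $B$.
\item[(ii)] If $\rho_0$ is regular, then for every $B\subseteq S$
\[
\sup_{0\leq t\leq\infty}\bigl|\rho_N^B(t)-\rho^B(t;0)\bigr|\longrightarrow0\quad\text{in probability.}
\]
Moreover, for every $\eta>0$ there is $T$ such that whp at most $\eta N$ players ever change strategy after time $T$.
\item[(iii)] Write $\rho_0\ll\rho_0'$ if $\rho_0'$ gives strictly more mass than $\rho_0$ to every up-set other than $\emptyset$ and $S$. Any family of seed laws that is totally ordered by $\ll$ has at most countably many irregular members. In particular this holds for the shifts of any law, so the irregular laws form a Lebesgue-null set.
\end{enumerate}
\end{theorem}

Both theorems remain true if prescribed numbers of seeds, with fractions tending to $\rho_0$, are placed uniformly at random. To see this, note that whp the empirical law of an i.i.d.\ sample with a small positive shift stochastically dominates the prescribed one. By exchangeability the two initial profiles can then be coupled in increasing order. The same holds in reverse for a negative shift.

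\begin{corollary}\label{cor:sym}
Consider the coordination game with $a=b$ on an \ER network.
\begin{enumerate}
\item[(i)] Let $\delta\geq0$, and let players use the greatest best response. Give each player each activity initially with probability $\pi$, independently. For all but countably many $\pi\in(0,1)$, the equilibrium shares converge in probability to a deterministic limit in which $A$ and $B$ are equally popular.
\item[(ii)] Let $\delta\leq0$ and $\rho_0^{01}=\rho_0^{10}>0$, with uniform tie-breaking. Put
\[
\Delta=\lim_{p\downarrow0}\ \sup_{t\geq0}\ \bigl(\rho^{01}(t;p)-\rho^{10}(t;p)\bigr).
\]
For every $\eta>0$ there is $c>0$ such that whp $|\rho_N^{01}(t)-\rho_N^{10}(t)|\leq\Delta+\eta$ for all $t\leq N^c$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) the seed laws are totally ordered by $\ll$, and the process on $\TT$ is symmetric in $A$ and $B$. Apply Theorem~\ref{thm:nash}. In (ii), apply Theorem~\ref{thm:long} with small $p$ to the up-sets $\{\top\}$ and $S\setminus\{\bot\}$. This bounds $\rho_N^{01}-\rho_N^{10}$ from above. Exchanging $A$ and $B$ gives the other bound.
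\end{proof}

Part (i) confirms the stability that \citet{koo} report for complements, for independently placed seeds. By part (ii), symmetry breaking within this horizon can survive as $N\to\infty$ only if, on the tree, every advantage in seeds grows into a lead of at least a fixed size $\Delta>0$.

\section{Analytical framework}

This section bounds the least solution of a static system of inequalities on $G$. The unknown at each player has $n$ coordinates, where $n$ may grow with $N$. In Section~\ref{sec:time} the coordinates will be intervals of time.

\subsection{Neighborhoods}

Call a vertex \emph{marked} if it lies on a cycle of length at most $4L$. For a directed edge $e=(u\to v)$, explore $G$ from $u$, away from $v$, for $2L$ generations, without exploring beyond marked vertices. Let $\cT(e)$ be the result, with marks recorded in the generations before $2L$. Let $\cT^*$ be a branch cut at generation $2L$, in which each earlier vertex is independently marked and deprived of its children with probability $1/N$.

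\begin{lemma}\label{lem:net}
If $c_0$ is small enough, the following hold.
\begin{enumerate}
\item[(a)] Each $\cT(e)$ is a subtree of $G$. There is an event $\cE$, depending only on $G$ and holding whp, such that for every set $\mathcal C$ of marked rooted trees
\[
\EE\bigl[\#\{e:\cT(e)\in\mathcal C\}\,;\,\cE\bigr]\leq N^3\,\PP(\cT^*\in\mathcal C).
\]
\item[(b)] Fix $\eta>0$. Let $E$ be any property of a rooted ball of radius $L+1$ and the data of its players. The fraction of players whose ball contains no marked vertex and has property $E$ is within $\eta$ of the probability of $E$ on $\TT$, except with probability $O(N^{-1/4})$, uniformly in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the exploration met a vertex twice, or met $v$, it would close a cycle of length at most $4L$ through an unmarked vertex. So $\cT(e)$ is a subtree. In case (N2) we work in the configuration model. It is simple with probability bounded away from zero, so all estimates transfer at the cost of a constant factor.

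Let $\cE$ be the event that every ball of radius $3L+2$ has at most $N^{1/20}$ vertices, and that no connected subgraph on at most $12L$ vertices has more edges than vertices. Comparison with a branching process bounds the $40$th moment of the size of a ball by $C^L$. So a given ball is too large with probability $o(1/N)$ when $c_0$ is small. A minimal subgraph of the second kind is a path with two extra edges. In (N1) and (N2) their expected number is at most $(12L)^3C^{12L+1}/N\to0$, and in (N3) we may omit this condition because no vertex is marked. Thus $\cE$ holds whp.

On $\cE$, a tree $\cT(e)$ has at most one mark. Two marks would be joined by a path with unmarked interior, which together with their short cycles would form a forbidden subgraph.

Fix an ordered tree $t$ with at most $N^{1/20}$ vertices and at most one mark. Let $k_u$ be the number of children of $u$, and let products range over the unmarked vertices before generation $2L$. Then $\PP(\cT^*=t)\geq\frac1{2N}\prod\tilde q_{k_u}$. In (N1), order siblings by their labels, and use that each such $u$ has no neighbor outside $t\cup\{v\}$. The expected number of edges with $\cT(e)=t$ is at most
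\[
zN\prod\frac{z^{k_u}}{k_u!}\Bigl(1-\frac zN\Bigr)^{N-|t|-1}\leq 2zN\prod\tilde q_{k_u}.
\]
In (N2), order siblings by their half-edges. Each pairing reveals a new vertex of excess degree $k$ with probability at most $\tilde q_k(1+O(N^{-1/3}))$, and we get the bound $O(N)\prod\tilde q_{k_u}$. In (N3) there are $zN$ directed edges and one possible tree. Summing over $t$ proves (a).

For (b), explore to radius $3L+2$ around two independent uniform players. In (N1) and (N2), each of the at most $2N^{1/20}$ steps can be coupled to two independent copies of $\TT$ with error $O(N^{-1/3})$. In (N3) only the inner balls need exploring, and they meet with probability $O(z^{2L}/N)$. So, with probability $1-O(N^{-1/4})$, the two balls of radius $L+1$ are disjoint, contain no marked vertex, and agree with the copies. Chebyshev's inequality gives (b).
\end{proof}

Since influence has finite range on bounded time intervals, part (b) includes the usual finite-horizon limit theorem: empirical averages of bounded functions of the trajectories on $[0,T]$, in a ball of fixed radius, converge in probability to their expectations on $\TT$.

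\subsection{Messages}

Let $\cX=S^n$, ordered by coordinates. Suppose that the data $\omega$ of a player define, for each $k$, a symmetric order-preserving map $\psi_\omega:\cX^k\to\cX$. A \emph{solution} on a network is a family $(X_v)$ with $X_v\geq\psi_v(X_u:u\sim v)$ for all $v$. Iteration from $\bot$ gives the least solution.

A \emph{message} is an order-preserving map $m:\cX\to\cX$. Messages form a finite lattice $\cM$ under the pointwise order. Its extreme elements are the constant maps, denoted by $\mathbf0$ and $\mathbf1$. Define
\begin{align*}
f_\omega(m_1,\dots,m_k)(y)&=\text{the least $x$ with }x\geq\psi_\omega(y,m_1(x),\dots,m_k(x)),\\
g_\omega(m_1,\dots,m_k)&=\text{the least $x$ with }x\geq\psi_\omega(m_1(x),\dots,m_k(x)).
\end{align*}
Both are order-preserving in all their arguments.

\begin{lemma}\label{lem:tree}
Consider a finite rooted tree in which some leaves $u$ carry given messages $m_u$ and obey the constraint $X_u\geq m_u(X_{\mathrm{parent}})$ instead of the usual one. Compute the messages of the other vertices from their children by $f$. If the root has an extra neighbor fixed at $y$, the least solution is given by $X_u=m_u(X_{\mathrm{parent}})$ for all $u$, with $y$ as the value of the root's parent. Without the extra neighbor, the value at the root is given by $g$.
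\end{lemma}

\begin{proof}
The stated family is a solution by the definitions of $f$ and $g$. Let $Z$ be any solution. Working up from the leaves, $Z_u$ satisfies the inequality that defines $m_u(Z_{\mathrm{parent}})$, and so dominates it. Working down from the root then gives $Z\geq X$.
\end{proof}

For a law $Q$ on $\cM$, let $F(Q)$ be the law of $f_\omega(M_1,\dots,M_k)$, where $k\sim\tilde q$, the data $\omega$, and $M_i\sim Q$ are all independent. The operator $F$ preserves stochastic order.

\begin{definition}
A law $Q$ on $\cM$ is an \emph{$\eps$-barrier} if $F(Q)(A)\leq Q(A)-3\eps$ for every up-set $A\neq\emptyset,\cM$.
\end{definition}

For laws on $\cM$ and $K\geq1$, write $\nu\preceq_K\mu$ if $\nu(A)\leq\mu(A)^K$ for every up-set $A$.

\begin{lemma}\label{lem:power}
(a) If $\nu_i\preceq_K\mu_i$ for $i\leq k$, then the images of $\bigotimes\nu_i$ and $\bigotimes\mu_i$ under any order-preserving map $\cM^k\to\cM$ satisfy $\preceq_K$.

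(b) If $\nu\preceq_K\mu$ and $0<\eps<1$, then $\nu\preceq_{K/(1-\eps)}(1-\eps)\mu+\eps\delta_{\mathbf1}$, where $\delta_{\mathbf1}$ is the point mass at $\mathbf1$.
\end{lemma}

\begin{proof}
For an increasing function $H\geq0$ on $\cM$, Minkowski's inequality gives
\[
\|H\|_{L^K(\nu_i)}\leq\int_0^\infty\nu_i(H>u)^{1/K}du\leq\int_0^\infty\mu_i(H>u)\,du=\int H\,d\mu_i.
\]
Apply this to one variable at a time. For increasing $H\geq0$ on $\cM^k$ we get $\|H\|_{L^K(\bigotimes\nu_i)}\leq\int H\,d\bigotimes\mu_i$. Indicators give (a). For (b), note that a nonempty up-set contains $\mathbf1$, and that $u^{1-\eps}\leq(1-\eps)u+\eps$.
\end{proof}

\subsection{From a barrier to the finite network}

\begin{proposition}\label{prop:static}
Fix $\eps,\eta>0$. Suppose that $n\leq e^{\eps L/4}$ and that $Q$ is an $\eps$-barrier, where $n$, $\psi$ and $Q$ may depend on $N$. Let $X$ be the least solution on $G$. Then whp, for all coordinates $i\leq n$ and all up-sets $B\subseteq S$,
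\[
\frac1N\#\{v:X_v(i)\in B\}\leq\PP\bigl(g_\omega(M_1,\dots,M_k)(i)\in B\bigr)+\eta,
\]
where $k\sim q$, the data $\omega$, and $M_1,M_2,\ldots\sim Q$ are independent.
\end{proposition}

\begin{proof}
\emph{Step 1: a local bound.} Let $t$ be a marked tree cut at generation $L$, together with the data of its players before that generation. Call the vertices of generation $L$ \emph{slots}. Given a message in each slot, compute messages upward by $f$, with each marked vertex sending $\mathbf1$. Let $f_t$ denote the resulting message of the root, as a function of the slots.

Let $\nu_t$ be the law of $f_t$ when the slots are i.i.d.\ with law $Q$. Let $\mu_t$ be its law when, in addition, the message of each vertex before generation $L$ is independently replaced by $\mathbf1$ with probability $\eps$. Applying Lemma~\ref{lem:power} once per generation gives
\begin{equation}\label{eq:boost}
\nu_t\preceq_K\mu_t,\qquad K=(1-\eps)^{-L}\geq e^{\eps L}.
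\end{equation}
Put $h=n|S|$ and $\tau=N^{-4}h^{-1}|S|^{-n}$. Define a message $U_t$ by
\begin{equation}\label{eq:U}
U_t(y)(i)=\bigvee\bigl\{s\in S:\ \nu_t(\{m:m(y)(i)\geq s\})\geq\tau\bigr\}.
\end{equation}
It is order-preserving in $y$ because the probabilities in \eqref{eq:U} are. By \eqref{eq:boost}, each event in \eqref{eq:U} with $\nu_t$-probability at least $\tau$ has $\mu_t$-probability at least $\tau^{1/K}\geq1-K^{-1}\log(1/\tau)$. Hence, for every set $Y\subseteq\cX$ with $|Y|\leq h$ and all large $N$,
\begin{equation}\label{eq:few}
\mu_t\bigl(\{m:m\geq U_t\text{ on }Y\}\bigr)\geq1-\frac{h^2\log(1/\tau)}K\geq1-\eps.
\end{equation}
The last inequality holds because $h^2\log(1/\tau)=O(n^3\log N)$, $n^3\leq e^{3\eps L/4}$ and $L/\log\log N\to\infty$.

\emph{Step 2: the law of the bound.} Call an up-set $A\subseteq\cM$ \emph{short} if for each $m\in A$ there is a set $Y$ of at most $h$ inputs such that every message $m'$ with $m'\geq m$ on $Y$ belongs to $A$. Let $t$ be distributed as the first $L$ generations of $\cT^*$, with independent data. We claim that
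\begin{equation}\label{eq:dom}
\PP(U_t\in A)\leq Q(A)\qquad\text{for every short up-set }A.
\end{equation}
We may assume $A\neq\emptyset,\cM$. The average $\EE\mu_t$ is obtained from $Q$ by applying $L$ times the operator $\hat F$ that first applies $F$ and then replaces the result by $\mathbf1$ with probability $1-(1-\eps)(1-1/N)$. The barrier property gives $\hat F(Q)(A')\leq Q(A')-\eps$ for all up-sets $A'\neq\emptyset,\cM$ and large $N$. Since $\hat F$ preserves stochastic order, $\EE\mu_t(A)\leq Q(A)-\eps$. If $U_t\in A$, then $\mu_t(A)\geq1-\eps$ by \eqref{eq:few}. Therefore
\[
\PP(U_t\in A)\leq\frac{Q(A)-\eps}{1-\eps}\leq Q(A).
\]

The events we need are short in each slot. Fix a finite tree as in Lemma~\ref{lem:tree}, fix the input at the root if there is one, and fix the messages in all slots but one. Consider any increasing property of the least solution. Let $m$ be a message in the remaining slot for which the property holds, and compute the least solution by iteration from $\bot$. The values taken by the slot's parent form a chain $Y$ in $S^n$, so $|Y|\leq h$. If $m'\geq m$ on $Y$, then by induction the iteration with $m'$ stays above the iteration with $m$. So the property also holds for $m'$.

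We may therefore use \eqref{eq:dom} on one slot at a time, and obtain:
\begin{equation}\label{eq:replace}
\parbox{0.82\textwidth}{an increasing property of the least solution is no more likely with independent copies of $U_t$ in the slots than with independent messages of law $Q$.}
\end{equation}

\emph{Step 3: the bound reproduces itself.} In $\cT^*$, let $t$ be the first $L$ generations. Fill each slot with the message \eqref{eq:U} computed from the $L$ generations that start at that slot. Given $t$, these are independent copies of the random message in Step~2. If $f_t\not\leq U_t$, then $f_t(y)(i)\geq s$ for some triple $(y,i,s)$ whose probability in \eqref{eq:U} is less than $\tau$. There are at most $h|S|^n$ triples. By Lemma~\ref{lem:tree} and \eqref{eq:replace}, it follows that $\PP(f_t\not\leq U_t)\leq N^{-4}$.

On $G$, let $U_e$ be the message \eqref{eq:U} computed from the first $L$ generations $t(e)$ of $\cT(e)$. The data on $\cT(e)$ are i.i.d., since it is a subtree of $G$. By Lemma~\ref{lem:net}(a), whp
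\begin{equation}\label{eq:super}
f_{t(e)}\bigl(U_{e'}:e'\text{ leads from a slot of $t(e)$ to its parent}\bigr)\leq U_e\qquad\text{for every }e.
\end{equation}

\emph{Step 4: comparison.} Put $m^0_e=\mathbf0$. Let $m^{\ell+1}_{u\to v}=\mathbf1$ if $u$ is marked, and otherwise let $m^{\ell+1}_{u\to v}=f_u(m^\ell_{w\to u}:w\sim u,\ w\neq v)$. These messages increase with $\ell$. Induction over blocks of $L$ steps, using \eqref{eq:super}, gives $m_e^\ell\leq U_e$ for all $\ell$.

Let $X^\ell$ be the $\ell$th iterate from $\bot$ on $G$. We claim that $X^\ell_u\leq m^\ell_{u\to v}(X_v^\ell)$ for every edge. This is clear for $\ell=0$ and for marked $u$. For the inductive step put $x^*=m^{\ell+1}_{u\to v}(X_v^{\ell+1})$. Then $x^*\geq X_u^\ell$, and so
\[
X_u^{\ell+1}\leq\psi_u\bigl(X_v^{\ell+1},(m^\ell_{w\to u}(x^*))_{w\neq v}\bigr)\leq x^*.
\]
Hence $X_v^{\ell+1}\leq\psi_v(U_{u\to v}(X_v^\ell):u\sim v)$. Another induction gives
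\[
X_v\leq W_v:=g_v(U_{u\to v}:u\sim v).
\]

The value $W_v$ depends only on the ball of radius $L+1$ around $v$. On $\TT$, adding marks at rate $1/N$ changes this ball with probability $o(1)$. So by \eqref{eq:replace}, $\PP(W_o(i)\in B)$ is at most the probability in the statement plus $o(1)$, uniformly in $i$ and $B$. Apply Lemma~\ref{lem:net}(b) to each pair $(i,B)$, and to the trivial property in order to discard balls with marked vertices. The total failure probability is $O(nN^{-1/4})=o(1)$.
\end{proof}

\section{From trajectories to messages}\label{sec:time}

\subsection{Rounding trajectories upward}

Fix positive integers $T$ and $J$, and divide $[0,T)$ into $JT^2$ half-open \emph{cells} of length $1/(JT)$. For a finite horizon we consider only times in $[0,T)$. For the infinite horizon we add the unbounded cell $[T,\infty)$. With simultaneous revision we split that cell in two according to the parity of $\lfloor t\rfloor$.

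Let $n$ be the number of cells, and identify $\cX=S^n$ with the trajectories that are constant on each cell. The \emph{rounding} $\up x\in\cX$ of a trajectory $x$ takes on each cell the join of the values of $x$ there. Put
\[
\psi_v=\up{\Phi_v(\cdot)}.
\]
By \eqref{eq:compare}, every solution $X$ satisfies $X_v\geq\up{x_v}$ for all $v$. On an unbounded cell the rounding lets players move up but never down. Such one-directional responses are a familiar way to bound supermodular dynamics; see \citet{neary}.

Call two neighbors \emph{separated} if no bounded cell has revision times of both in its interior. A given pair fails to be separated with probability at most $JT^2/(JT)^2=1/J$. Call a trajectory \emph{settled} if it is constant on each unbounded cell. For a finite horizon all trajectories are settled. We will repeatedly use the following fact, which holds almost surely.
\begin{equation}\label{eq:blind}
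\parbox{0.82\textwidth}{If $u$ and $v$ are separated, and $y$ is settled and jumps only at revision times of $u$, then $y$ and $\up y$ agree just before every revision time of $v$.}
\end{equation}

For a vertex $u$ of a branch, let $R_u(y)$ be the true trajectory of $u$ in her own subtree when her parent is made to follow the trajectory $y$. The map $R_u$ is order-preserving. It depends on $y$ only through its values just before the revision times of $u$. Define messages by
\[
M_u^{(0)}(y)=\up{R_u(y)},\qquad M_u^{(r+1)}=f_u\bigl(M_w^{(r)}:w\text{ a child of }u\bigr).
\]
Let $x^\bot$ and $x^\top$ be the true dynamics on the branch when its root $o$ has a parent fixed at $\bot$ and at $\top$, respectively.

\begin{lemma}\label{lem:onemore}
Let $r\geq0$, and suppose that all neighbors in generations $0,\dots,r+1$ are separated. For the infinite horizon, suppose also that $r\geq1$, that $x_u^\bot$ and $x_u^\top$ are settled in these generations, and that they agree on $[T,\infty)$ in generations $r$ and $r+1$. Then $M_o^{(r+1)}\leq M_o^{(r)}$.
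\end{lemma}

\begin{proof}
Fix an input $y\in\cX$. Let $X$ be the least solution on generations $0,\dots,r$, where generation $r$ carries the messages $M^{(0)}$. By Lemma~\ref{lem:tree}, $X_o=M_o^{(r)}(y)$. For $u$ in generation $r$ and each child $w$ of $u$, put
\[
y_u=R_u(X_{\mathrm{parent}}),\qquad y_w=R_w(y_u).
\]
Then $X_u=\up{y_u}$ and $y_u=\Phi_u(X_{\mathrm{parent}},(y_w)_w)$.

We first show that $y_u$ and $y_w$ are settled. Only the infinite horizon needs an argument. By \eqref{eq:blind}, $\up{x^\top}$ is a solution of the same system, so $X\leq\up{x^\top}$. Using \eqref{eq:blind} again, $y_u\leq R_u(\up{x^\top_{\mathrm{parent}}})=x_u^\top$, and hence $y_w\leq x_w^\top$.

For a lower bound, take $X$ on the generations before $r$, and on all later generations take the true trajectories driven by $X$. This family satisfies the hypothesis of \eqref{eq:compare} with the parent of $o$ fixed at $\bot$. Thus $y_u\geq x_u^\bot$ and $y_w\geq x_w^\bot$. The upper and lower bounds are settled and agree on $[T,\infty)$, so $y_u$ and $y_w$ are settled.

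Now extend $X$ to generation $r+1$ by $X_w=\up{y_w}$. By \eqref{eq:blind},
\[
M_w^{(0)}(X_u)=\up{R_w(\up{y_u})}=X_w,\qquad
\psi_u(X_{\mathrm{parent}},(X_w)_w)=\up{y_u}=X_u.
\]
So the extension solves the system on generations $0,\dots,r+1$. Lemma~\ref{lem:tree} gives $M_o^{(r+1)}(y)\leq X_o$.
\end{proof}

\subsection{Anchors produce a barrier}

Let $\alpha>0$ be the probability that the root of a branch heads an anchor whose outside neighbor is its parent. We take $\alpha=\kappa$ in case (a) of Assumption~\ref{as:anchor}, and $\alpha=\tilde q_j\tilde q_0^{\,j}$ in case (b). For a shift $p\in(0,\rho_0^\bot)$ put
\begin{equation}\label{eq:eps}
\eps=\tfrac16\,\alpha\,(p/2)^{j+1}.
\end{equation}
This does not depend on the cells. With the seeds shifted by $p$, let $\zeta$ be the probability that a hypothesis of Lemma~\ref{lem:onemore} fails. Let $\zeta'$ be the probability that, within distance $r+2$ of the root of $\TT$, some neighbors are not separated or some trajectory is not settled.

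\begin{proposition}\label{prop:bound}
Suppose that $\tilde z\zeta\leq3\eps$ and $n\leq e^{\eps L/4}$. For every $\eta>0$, the dynamics on $G$ with unshifted seeds satisfies whp, for all cells $i$ and up-sets $B$,
\[
\frac1N\#\{v:\up{x_v}(i)\in B\}\leq\PP_p\bigl(\up{x_o}(i)\in B\bigr)+\zeta'+\eta,
\]
where $\PP_p$ refers to $\TT$ with the seeds shifted by $p$.
\end{proposition}

\begin{proof}
Write $F_{p'}$ for the operator $F$ with seeds shifted by $p'$. Let $Q_r$ be the law of $M_o^{(r)}$ under the shift $p$, so that $Q_{r+1}=F_p(Q_r)$. We show that $Q=F_{p/2}(Q_r)$ is an $\eps$-barrier for $F_0$.

Couple $F_0(Q)=F_0F_{p/2}(Q_r)$ with $F_{p/2}F_p(Q_r)=F_{p/2}(Q_{r+1})$ as follows. Use the same tree, revision times and shocks in the first two generations, and the same messages from the grandchildren. The root and each of its children, independently with probability $p/2$, start at $\bot$ in the first system and at $\top$ in the second. Otherwise they start at the same strategy in both. The first message of the root is then always at most the second.

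With probability at least $\alpha(p/2)^{j+1}=6\eps$, the root heads an anchor and all its members switch. In that case the first message is $\mathbf0$, because the constant $\bot$ satisfies the constraints of the anchor for every input. The second is $\mathbf1$, because by \eqref{eq:compare} every solution dominates the true dynamics, which keeps the anchor at $\top$. An up-set $A\neq\emptyset,\cM$ contains $\mathbf1$ and not $\mathbf0$. Therefore
\[
F_0(Q)(A)\leq F_{p/2}(Q_{r+1})(A)-6\eps\leq F_{p/2}(Q_r)(A)+\tilde z\zeta-6\eps\leq Q(A)-3\eps.
\]
The middle inequality applies Lemma~\ref{lem:onemore} to each child of the root.

Now apply Proposition~\ref{prop:static}. The law $Q$ is stochastically below $Q_{r+1}$. So the probability in that proposition is at most the probability that $g_o(M_u^{(r+1)}:u\sim o)(i)\in B$ on $\TT$ under the shift $p$. Outside an event of probability $\zeta'$, \eqref{eq:blind} shows that $\up x$ is a solution on the ball of radius $r+2$, with messages $M^{(0)}$ on its boundary. Lemma~\ref{lem:tree} then gives $g_o(M_u^{(r+1)}:u\sim o)\leq\up{x_o}$.
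\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Take $\eps$ from \eqref{eq:eps} and put $c=\eps/10$. Use the finite horizon $T=\lfloor e^{cL}\rfloor+1$, with $r=0$ and a large constant $J$. Then $n=JT^2\leq e^{\eps L/4}$ for large $N$. Both $\zeta$ and $\zeta'$ are $O(1/J)$, uniformly in $T$. Also, for each $t<T$, we have $\up{x_o}(t)=x_o(t)$ except with probability at most $1/J$. Proposition~\ref{prop:bound} therefore gives the upper bound. Reversing the order of $S$ preserves the assumptions and gives the lower bound.
\end{proof}

\subsection{The Nash equilibrium}

\begin{lemma}\label{lem:influence}
Suppose that Assumptions~\ref{as:mono}--\ref{as:pot} hold.
\begin{enumerate}
\item[(a)] For every shift, every player of $\TT$ almost surely changes strategy finitely often. The same holds for $x^\bot$ and $x^\top$ on a branch.
\item[(b)] For almost every shift $p$, almost surely only finitely many players of the branch have different final strategies in $x^\bot$ and $x^\top$.
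\end{enumerate}
\end{lemma}

\begin{proof}
The tree $\TT$ with its i.i.d.\ data is unimodular. So a property that holds almost surely at the root holds almost surely at every vertex \citep[Lemma~2.3]{al}.

(a) On $G$, consider the potential
\[
\sum_vh_{k_v}(x_v)+\sum_{\{u,v\}}w(x_u,x_v),
\]
where $k_v$ is the degree of $v$ and the second sum is over edges. A move changes it by the mover's gain, and its range has expected length $O(N)$. A strict gain by a player of degree $k$ is at least some $\gamma_k>0$, as there are finitely many possible gains. So the expected number of strict gains by such players is $O(N/\gamma_k)$. Pass to $\TT$ on a bounded time interval, and then let the interval grow. It follows that the root makes finitely many strict gains. Between two of them her moves are monotone, so there are fewer than $|S|$ such moves. This proves (a) for $\TT$, and it also shows that the process on $G$ stops.

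With positive probability $o$ belongs to an anchor, has an outside neighbor, and all members of the anchor start at $\top$. Given this, the outside neighbor is the root of an independent branch that follows $x^\top$. The same argument applies to $\bot$.

(b) Let $D_u(t)$ be the set of players whose strategy at time $t$ changes when the initial strategy of $u$ is switched from $\bot$ to $\top$. Let $\lambda(s)=\#\{s':s'\leq s\}$, which is strictly increasing on $S$. On $G$, differentiating the product law of the seeds gives Russo's formula in the form
\[
\frac{d}{dp}\,\EE_p\frac1N\sum_v\lambda(x_v(t))\ \geq\ \frac1N\sum_u\EE_p|D_u(t)|.
\]
The integral of the left side over all shifts is at most $|S|$. Restrict $D_u(t)$ to a ball of fixed radius around $u$. Let $N\to\infty$, then $t\to\infty$, and then let the radius grow, using Fatou's lemma at each stage. The final strategies exist under both switches by (a), since both have positive probability. We obtain $\int\EE_p|D_o(\infty)|\,dp\leq|S|$ on $\TT$.

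Thus for almost every $p$, almost surely $D_u(\infty)$ is finite for every $u$. Condition on $o$ heading an anchor with an outside neighbor. Switch the members of the anchor from $\bot$ to $\top$ one at a time. Each intermediate assignment has positive probability given everything else, so each switch changes finitely many final strategies. In the outside branch these switches turn $x^\bot$ into $x^\top$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Fix $\eta>0$. Choose $p>0$ for which Lemma~\ref{lem:influence}(b) holds, and so small that $\theta^B(p)\leq\theta_+^B+\eta/4$ for all up-sets $B$. This fixes $\eps$.

Use the infinite horizon. First choose $r\geq1$ so large that the final strategies in $x^\bot$ and $x^\top$ are unlikely to differ in generations $r$ and $r+1$. Next choose $T$ so large that the trajectories involved in $\zeta$ and $\zeta'$ are likely to be settled. Finally choose $J$ large. In this way we achieve $\tilde z\zeta\leq3\eps$ and $\zeta'\leq\eta/4$, with $n$ independent of $N$. On the unbounded cell, $\up{x_o}$ equals the final strategy of $o$ except with probability at most $\zeta'$. Proposition~\ref{prop:bound} gives, whp,
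\begin{equation}\label{eq:envelope}
\frac1N\#\Bigl\{v:\bigvee_{t\geq T}x_v(t)\in B\Bigr\}\leq\theta_+^B+\eta,\qquad
\frac1N\#\Bigl\{v:\bigwedge_{t\geq T}x_v(t)\in B\Bigr\}\geq\theta_-^B-\eta.
\end{equation}
The second inequality comes from reversing the order, and we take the larger of the two values of $T$. This proves (i).

If a player changes strategy after $T$, some up-set contains her join in \eqref{eq:envelope} but not her meet. When $\rho_0$ is regular, the fraction of such players is therefore at most $2^{|S|+1}\eta$. Regularity also gives $\theta_\pm^B=\theta^B(0)$, so for large $T$ both $\rho_N^B(t)$ and $\rho^B(t;0)$ are close to this number on $[T,\infty]$. On $[0,T]$, apply the finite-horizon limit theorem at the points of a fine grid. Whp only a small fraction of players revise between consecutive points. This proves (ii).

If $\rho_0\ll\rho_0'$, a small positive shift of $\rho_0$ is stochastically below a small negative shift of $\rho_0'$. Hence $\theta_+^B$ at $\rho_0$ is at most $\theta_-^B$ at $\rho_0'$. Along a totally ordered family, the intervals $(\theta_-^B,\theta_+^B)$ are thus disjoint, and only countably many are nonempty. The irregular laws form a Borel set, since $\theta_\pm^B$ are iterated limits of continuous functions of $\rho_0$. Fubini's theorem completes (iii).
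\end{proof}

The last step applies within any face of the simplex that contains $\bot$ and $\top$. For substitutes this includes the case $\rho_0^{11}=0$ studied by \citet{koo}.

\section{Majority dynamics}

In majority dynamics $S=\{-1,+1\}$ and revision is simultaneous. Each player adopts the majority opinion of her neighbors and keeps her own at a tie. On a unimodular random network with finite mean degree, the root's opinion almost surely has eventual period at most two \citep{bcott}, and the same is true on every finite graph. Let $\vartheta(\pi)$ be the probability that $\lim_tx_o(2t)=+1$ on the Poisson tree, when each player starts at $+1$ with probability $\pi$.

\begin{theorem}\label{thm:maj}
Fix $z>0$ and $\pi\in(0,1)$, and run majority dynamics on $G(N,z/N)$. For every $\eta>0$, whp the fraction of players with $\lim_tx_v(2t)=+1$ lies in $[\vartheta(\pi-)-\eta,\ \vartheta(\pi+)+\eta]$.

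If $\vartheta$ is continuous at $\pi$, which holds for all but countably many $\pi$, this fraction converges in probability to $\vartheta(\pi)$. In that case there is $T=T(\eta)$ such that whp $\lim_tx_v(2t)=x_v(2T)$ for all but $\eta N$ players.
\end{theorem}

\begin{proof}
Assumption~\ref{as:mono} holds, and Assumption~\ref{as:anchor}(b) holds with $j=2$. Section~\ref{sec:time} allows simultaneous revision, with two unbounded cells. Assumption~\ref{as:pot} was used only to show that trajectories settle on $\TT$. The period-two theorem now provides this, and the anchor argument of Lemma~\ref{lem:influence}(a) transfers it to $x^\bot$ and $x^\top$. In Lemma~\ref{lem:influence}(b), let $t\to\infty$ along even times and along odd times separately. The proof of Theorem~\ref{thm:nash} then gives \eqref{eq:envelope} for each parity, and the claims follow from the even case.
\end{proof}

The opinion $x_v(2T)$ depends only on the ball of radius $2T$ around $v$, so the eventual opinions are local. \citet{bcott} conjecture that for bounded mean degree and $\pi=1/2$ the final split is asymptotically even. For fixed $z$, Theorem~\ref{thm:maj} shows that this would follow from continuity of $\vartheta$ at $1/2$.

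\section{How tree-like must the network be?}

Girth tending to infinity is enough for the finite-horizon limit theorem. It is not enough to determine the Nash equilibrium, and the order $\log\log N$ in (N3) cannot be lowered.

\begin{proposition}\label{prop:sharp}
There are a game and seeds satisfying Assumptions~\ref{as:mono}--\ref{as:pot}, and a sequence of $62$-regular networks with girth at least $\frac14\log\log N$, such that $\theta_+^{\top}\leq2\cdot10^{-4}$ while $\rho_N^\top(\infty)\geq0.99$ whp.
\end{proposition}

\begin{proof}
Take $S=\{0,1\}$, $w(s,s')=ss'$ and $h_k(s)=-3s/2$. A player then adopts exactly when at least two neighbors do. Let the seed density be $\pi=5\cdot10^{-5}$, and let $\kappa=(\pi^3/4)^{200}$.

On the tree, the dynamics is dominated by irreversible adoption with threshold two. For any seed density $\pi'\leq10^{-4}$, the recursion $u\mapsto\pi'+\binom{61}2u^2$ stays below $2\pi'$. The root therefore ever adopts with probability at most $\pi'+\binom{62}2(2\pi')^2\leq2\pi'$. This bounds $\theta_+^\top$.

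\citet{lps} construct arbitrarily large bipartite $62$-regular graphs $H$, on $V$ vertices, with girth at least $\frac43\log_{61}V-1$. Their eigenvalues $\pm62$ are simple, and all others have modulus at most $2\sqrt{61}<16$. So the number of ordered adjacent pairs in $Y\times Z$, for vertex sets $Y$ and $Z$, is at most
\begin{equation}\label{eq:mix}
124|Y||Z|/V+16\sqrt{|Y||Z|}.
\end{equation}
By K\H{o}nig's theorem, $H$ splits into two $31$-regular spanning subgraphs $H_0$ and $H_1$. Arrange $2\lceil\pi^{-3V}\rceil$ copies of its vertex set around a cycle, and call them blocks. Join $x$ in block $i$ to $y$ in block $i+1$ when $xy$ is an edge of $H_{i\bmod2}$. The resulting network covers $H$, so its girth is at least that of $H$. Since $\log\log N=\log V+O(1)$ and $4/(3\log61)>1/4$, the girth condition holds.

Whp some two consecutive blocks consist entirely of seeds, and their players adopt forever. A given block has at least $V/200$ committed players with probability at most $2^V\kappa^{V/200}=(\pi^3/2)^V$, so whp no block does.

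Let $Z_i$ be the set of nonadopters of block $i$ in the final equilibrium, and suppose that $|Z_i|\leq V/100$. Let $Y$ be the set of uncommitted members of $Z_{i+1}$. Each has at least $30$ neighbors in $Z_i$. By \eqref{eq:mix},
\[
30|Y|\leq1.24|Y|+16\sqrt{|Y||Z_i|},
\]
so $|Y|\leq0.31|Z_i|$. Hence $|Z_{i+1}|\leq0.0031V+0.005V\leq V/100$. Starting from a fully seeded block, this bound propagates around the cycle.
\end{proof}

\section{Conclusion and discussion}

We have shown that the limiting tree governs reversible, order-preserving diffusion on sparse random networks until a polynomial time. For best responses in potential games with fixed tie-breaking it governs the equilibrium as well. In that setting, randomness in the equilibrium shares can persist in large networks only on a null set of seeds, where the outcome on the tree jumps.

Several questions remain. First, we have not determined whether the symmetric seeds of two substitutes, or the density $1/2$ in majority dynamics, belong to that set. A proof of continuity there would show that symmetry breaking at bounded mean degree is a finite-size effect, and would settle the conjecture of \citet{bcott} for constant mean degree. Second, with noise or random tie-breaking our horizon is $N^c$, and we do not know how far it extends. Third, the limit in our theorems is the exact process on the tree. The approximate master equations close that process by discarding its memory, and we have not estimated the error of this closure. Finally, three or more mutually substitutable activities need not admit any order that the revisions preserve, and they will require a different method.

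\end{document}
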